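\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\rise}[2]{\left(#1\right)^{\overline{#2}}}

\title[Hypergeometric polynomials, one root at a time]{Real roots of hypergeometric polynomials via removal of a linear factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hypergeometric polynomials; Zeros; Interlacing; Multiplier sequences}
\subjclass[2020]{Primary: 33C20; Secondary: 26C10, 33C45}

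\begin{document}

\begin{abstract}
Mart\'{\i}nez-Finkelshtein, Morales and Perales proved that two large classes of ${}_{i+1}F_j$ polynomials have only real roots, all of one sign, and that in the first class the roots interlace when a parameter is shifted by at most $2$. We give a short, self-contained proof of these results. Splitting off one linear factor reduces each assertion to a property of a sum of simple fractions with positive residues. The argument uses no composition theorem, no criterion for interlacing, no facts about orthogonal polynomials, and no approximation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A hypergeometric series with a numerator parameter $-n$ is a polynomial, and one would like to read the position of its roots from the other parameters. For the Laguerre and Jacobi families this is traditionally done by orthogonality. With more parameters, orthogonality is in general lost, and something else has to take its place.

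Mart\'{\i}nez-Finkelshtein, Morales and Perales \cite{MMP} used finite free convolution for this purpose. For $n\ge1$, $\bm a\in\R^i$ and $\bm b\in\R^j$, let
\begin{equation}\label{eq:p}
p_{\bm a,\bm b}(x):={}_{i+1}F_j\left(\genfrac..{0pt}{}{-n,\ \bm a}{\bm b};x\right)
=\sum_{k=0}^n\binom nk\frac{\rise{\bm a}{k}}{\rise{\bm b}{k}}\,(-x)^k .
\end{equation}
Their main result on the roots for arbitrary $i$ and $j$ consists of the two theorems singled out in their introduction, \cite[Theorems 4.6 and 4.7]{MMP}. Writing $\preccurlyeq$ for interlacing and $\bm e_s$ for the $s$-th coordinate vector, they are as follows.
\begin{itemize}
\item[\textbf{(A)}] Let all $b_s>0$ and all $a_s<1-n$. For even $i$, the roots of $p_{\bm a,\bm b}$ are positive, and
\[
p_{\bm a,\bm b}\preccurlyeq p_{\bm a,\bm b+t\bm e_s},\qquad
p_{\bm a-t\bm e_s,\bm b}\preccurlyeq p_{\bm a,\bm b},\qquad 0\le t\le2 .
\]
For odd $i$, the roots are negative and both relations are reversed.
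\item[\textbf{(B)}] Let $j\ge i$, all $b_s>0$, and $a_s\ge b_s+n-1$ for $s\le i$. Then the roots of $p_{\bm a,\bm b}$ are positive.
\end{itemize}

The proof in \cite{MMP} writes \eqref{eq:p} as a multiplicative convolution of Laguerre, Bessel and Jacobi polynomials. That step is a comparison of coefficients. The information about roots comes from four further ingredients:
\begin{itemize}
\item Szeg\H{o}'s composition theorem \cite{Sz}, a consequence of Grace's apolarity theorem;
\item the location of the zeros of Laguerre and Jacobi polynomials;
\item the interlacing of Laguerre zeros under a shift $t\le2$, due to Driver and Jordaan \cite{DJ}, which rests on mixed recurrences and Markov's monotonicity theorem;
\item the Hermite--Kakeya--Obreschkoff theorem, which carries interlacing through a convolution.
\end{itemize}
The combination of classical zeros with a composition theorem is still the usual route; see the sequel \cite{MMP2} and, more recently, \cite[Appendix B]{Al} and \cite[Section 3]{KM}. There is an older alternative for the real-rootedness in (A). It is Laguerre's theorem that $1/\Gamma(b+k)$ is a multiplier sequence for $b>0$, obtained from the product expansion of $1/\Gamma$ by a passage to the limit (see \cite{PS} for this theory). That theorem does not supply the interlacing in (A), nor (B) for non-integer $a_s-b_s$.

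In this paper we prove (A) and (B) without any of these results. After fixing notation in Section~\ref{sec:prelim}, we write \eqref{eq:p} in Section~\ref{sec:mult} as the image of $(1-x)^n$ under commuting diagonal operators, such as $\LL_b\colon x^k\mapsto x^k/\Gamma(b+k)$. The key point is that, if we allow the parameter to change, these operators can be evaluated one linear factor at a time:
\[
\LL_b[(x-r)g]=x\,h(x)\left(1-r\left(\frac bx+\frac{h'(x)}{h(x)}\right)\right),\qquad h=\LL_{b+1}g
\]
(Lemma~\ref{lem:factor}). In Section~\ref{sec:zeros}, taking imaginary parts in this formula and in its Jacobi analogue gives real-rootedness, while examining it on the positive axis gives interlacing. The outcome is Theorem~\ref{thm:main}, which contains both (A) and (B).

Several ideas are borrowed. The splitting into three kinds of blocks is that of \cite{MMP}. When iterated, the formula above becomes the Rodrigues formula for multiple Laguerre polynomials of the second kind (see \cite[\S3.5]{HVA}), whose zeros are studied by convolution in \cite{MMP2}. The use of imaginary parts is the Gauss--Lucas argument, and inductive proofs that a linear map preserves real roots are a theme of Fisk's book \cite{Fi}. The plan of combining monotonicity with the extreme shift $t=2$ follows \cite{DJ}. Our contribution is to carry out all these steps directly on an arbitrary polynomial, by means of Lemma~\ref{lem:factor} and identity \eqref{eq:shift} below, so that nothing remains to be transferred from a classical family.

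\section{Preliminaries}\label{sec:prelim}

\subsection{Hypergeometric polynomials}\

The \textbf{rising factorial} is $\rise{a}{k}:=a(a+1)\cdots(a+k-1)$, with $\rise{a}{0}:=1$. For a tuple $\bm a$, the symbol $\rise{\bm a}{k}$ means the product over its entries. We write $p\simeq q$ if $p$ and $q$ differ by a nonzero constant factor. The polynomial denoted by ${}_{i+1}\mathcal F_j$ in \cite{MMP} is $\rise{\bm b}{n}p_{\bm a,\bm b}$, so for positive $b_s$ it has the same roots as \eqref{eq:p}.

\subsection{Real roots and interlacing}\

\begin{definition}
Let $p$ and $q$ have degree $n$ and real roots $\lambda_1\le\dots\le\lambda_n$ and $\mu_1\le\dots\le\mu_n$, respectively. The \textbf{interlacing} relation $p\preccurlyeq q$ means that
\[
\lambda_1\le\mu_1\le\lambda_2\le\mu_2\le\dots\le\lambda_n\le\mu_n .
\]
If no equality occurs, we write $p\prec q$.
\end{definition}

The substitution $x\mapsto-x$ reverses these relations. For polynomials of degree $n$ with positive roots, so does passing to the \textbf{reciprocal polynomial} $p^*(x):=x^np(1/x)$.

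\section{Multipliers of hypergeometric type}\label{sec:mult}

\subsection{Three building blocks}\

\begin{definition}
The \textbf{Laguerre}, \textbf{Jacobi} and \textbf{Bessel multipliers} are the linear maps given by
\begin{align*}
\LL_b[x^k]&:=\frac{x^k}{\Gamma(b+k)}, && b>0,\\
\JJ_{a,b}[x^k]&:=\frac{\rise{a}{k}\,x^k}{\Gamma(b+k)}, && a,b>0,\\
\BB_a[x^k]&:=(-1)^k\rise{a}{k}\,x^k, && a<1-n,\quad 0\le k\le n.
\end{align*}
\end{definition}

Each of them multiplies every monomial by a positive number. Hence they commute with one another and with $\theta:=x\,d/dx$, and they preserve the degree and the signs of the coefficients.

The third map reduces to the first. If $c:=1-n-a>0$, then $(-1)^k\rise{a}{k}=\Gamma(c+n)/\Gamma(c+n-k)$ for $0\le k\le n$, that is,
\begin{equation}\label{eq:bessel}
\BB_af=\Gamma(c+n)\,\bigl(\LL_c[f^*]\bigr)^* .
\end{equation}

\subsection{Removal of a linear factor}\

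For a nonzero polynomial $h$ with roots $y_u$, repeated according to multiplicity, put
\[
\Phi_{b,h}(x):=\frac{(\theta+b)h(x)}{x\,h(x)}=\frac bx+\sum_u\frac1{x-y_u}.
\]

\begin{lemma}\label{lem:factor}
Let $a,b>0$ and $f=(x-r)g$, where $g$ is a nonzero polynomial. Then
\begin{align}
\LL_bf&=x\,h\cdot\bigl(1-r\,\Phi_{b,h}\bigr), && \text{where } h=\LL_{b+1}g,\label{eq:L}\\
\JJ_{a,b}f&=x(x-r)\,h\cdot\Bigl(\Phi_{b,h}+\frac{a-b}{x-r}\Bigr), && \text{where } h=\JJ_{a,b+1}g.\label{eq:J}
\end{align}
\end{lemma}

\begin{proof}
Testing on $g=x^k$ shows that
\begin{equation}\label{eq:rules}
\LL_b[xg]=x\,\LL_{b+1}g,\qquad \LL_bg=(\theta+b)\,\LL_{b+1}g .
\end{equation}
Thus $\LL_bf=xh-r(\theta+b)h$, which is \eqref{eq:L}. In the same way, with $h=\JJ_{a,b+1}g$, we have $\JJ_{a,b}[xg]=x(\theta+a)h$ and $\JJ_{a,b}g=(\theta+b)h$. Thus $\JJ_{a,b}f=(x-r)(\theta+b)h+(a-b)xh$, which is \eqref{eq:J}.
\end{proof}

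\section{Real zeros and interlacing}\label{sec:zeros}

\subsection{Real zeros for a single multiplier}\

\begin{proposition}[Preservation of real roots]\label{prop:real}
Let $f$ be a real polynomial of degree $n\ge1$ with only real roots, and let $b>0$. Then $\LL_bf$ has only real roots, and so does $\JJ_{a,b}f$ provided that $a>0$ and $a\ge b+n-2$.

If the roots of $f$ are positive, then so are the roots of these two polynomials and those of $\BB_af$ for $a<1-n$.
\end{proposition}

\begin{proof}
We use induction on $n$, for all admissible parameters at once. The case $n=1$ is clear. For $n\ge2$, write $f=(x-r)g$. The hypotheses are preserved when $(n,b)$ is replaced by $(n-1,b+1)$, so in both parts of Lemma~\ref{lem:factor} the polynomial $h$ has only real roots. Hence, for $\operatorname{Im}z>0$,
\[
\operatorname{Im}\Phi_{b,h}(z)<0 .
\]
In the Jacobi case we have $a\ge b$, so also $\operatorname{Im}\frac{a-b}{z-r}\le0$. Therefore no factor in \eqref{eq:L} or \eqref{eq:J} vanishes at $z$. Since the polynomials are real, all their roots are real.

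If the roots of $f$ are positive, its coefficients are nonzero and alternate in sign. The same then holds for $\LL_bf$ and $\JJ_{a,b}f$, which excludes roots in $(-\infty,0]$. The assertion on $\BB_af$ follows from \eqref{eq:bessel}.
\end{proof}

\subsection{Interlacing for a single multiplier}\

\begin{proposition}[Shift of the parameter]\label{prop:inter}
Let $f=\prod_{l=1}^n(x-r_l)$ with all $r_l>0$, and put $f_l:=f/(x-r_l)$. For $b>0$, denote the roots of $\LL_bf$ by $x_1(b)\le\dots\le x_n(b)$. Then:
\begin{enumerate}
\item[(i)] the roots are simple, and $\LL_{b+1}f_l$ has sign $(-1)^{n-k}$ at $x_k(b)$, for all $k$ and $l$;
\item[(ii)] each $x_k(b)$ is strictly increasing in $b$;
\item[(iii)] $x_k(b+2)<x_{k+1}(b)$ for $1\le k<n$.
\end{enumerate}
Consequently,
\begin{equation}\label{eq:inter}
\LL_bf\prec\LL_{b+t}f,\qquad 0<t\le2 .
\end{equation}
\end{proposition}

\begin{proof}
We prove (i) and (ii) by induction on $n$. For $n=1$ there are no roots $y_u$ below, and the same argument needs no inductive hypothesis.

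(i) Fix $l$. Let $y_1<\dots<y_{n-1}$ be the roots of $h:=\LL_{b+1}f_l$, which are positive, and set $y_0:=0$, $y_n:=+\infty$. On $(y_{k-1},y_k)$ the function $\Phi_{b,h}$ runs from $+\infty$ to $-\infty$, or to $0$ if $k=n$. So it takes the value $1/r_l$ on each of these $n$ intervals. By \eqref{eq:L}, this accounts for all roots of $\LL_bf$:
\begin{equation}\label{eq:secular}
y_{k-1}<x_k(b)<y_k,\qquad \Phi_{b,h}\bigl(x_k(b)\bigr)=\frac1{r_l}.
\end{equation}
The polynomial $h$ has positive leading coefficient and exactly $n-k$ roots to the right of $x_k(b)$, which gives the sign.

(ii) Let $\tilde b>b$, and mark with a tilde the objects in (i) that correspond to $\tilde b$ and the same $l$. By induction, $y_u\le\tilde y_u$ for all $u$. Suppose that $\tilde x:=x_k(\tilde b)$ does not exceed $x:=x_k(b)$. Then
\[
y_{k-1}\le\tilde y_{k-1}<\tilde x\le x<y_k\le\tilde y_k .
\]
Thus, for $1\le u\le n-1$, the numbers $\tilde x-\tilde y_u\le x-y_u$ have the same sign, and \eqref{eq:secular} yields the contradiction
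\[
\frac1{r_l}=\frac{\tilde b}{\tilde x}+\sum_{u=1}^{n-1}\frac1{\tilde x-\tilde y_u}
>\frac bx+\sum_{u=1}^{n-1}\frac1{x-y_u}=\frac1{r_l}.
\]

(iii) Since $\theta$ commutes with $\LL_{b+1}$, the rules \eqref{eq:rules} give $\LL_bf=b\,\LL_{b+1}f+x\,\LL_{b+2}[f']$. We apply this once more, to $\LL_{b+1}f$, and use $f'=\sum_lf_l$:
\[
\LL_bf=b(b+1)\,\LL_{b+2}f+x\sum_{l=1}^n\bigl(b\,\LL_{b+3}f_l+\LL_{b+2}f_l\bigr).
\]
Again by \eqref{eq:rules}, $\LL_{b+2}f=x\,\LL_{b+3}f_l-r_l\,\LL_{b+2}f_l$ for every $l$. This polynomial vanishes at $\xi_k:=x_k(b+2)$, so
\begin{equation}\label{eq:shift}
(\LL_bf)(\xi_k)=\xi_k\sum_{l=1}^n\Bigl(b+\frac{\xi_k}{r_l}\Bigr)(\LL_{b+3}f_l)(\xi_k).
\end{equation}
By (i), with $b+2$ in place of $b$, every term has sign $(-1)^{n-k}$. At $\xi_0:=0$, the sign of $\LL_bf$ is $(-1)^n$. Hence $\LL_bf$ has a root in each of the $n$ intervals $(\xi_{k-1},\xi_k)$, which proves (iii).

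Finally, for $0<t\le2$ we get $x_k(b)<x_k(b+t)\le x_k(b+2)$ from (ii). Together with (iii), this is \eqref{eq:inter}.
\end{proof}

\subsection{Polynomials with arbitrarily many parameters}\

It takes no extra work to let the two kinds of numerator parameters in (A) and (B) occur together.

\begin{theorem}\label{thm:main}
Let $n\ge1$, $0\le m\le\min\{i,j\}$, and $b_1,\dots,b_j>0$. Assume that
\[
a_s>0\ \text{ and }\ a_s\ge b_s+n-2\quad (1\le s\le m),\qquad\quad a_s<1-n\quad(m<s\le i).
\]
Then $P_{\bm a,\bm b}(x):=p_{\bm a,\bm b}\bigl((-1)^{i-m}x\bigr)$ has degree $n$ and only positive roots. Moreover, for $0<t\le2$,
\[
P_{\bm a,\bm b}\prec P_{\bm a,\bm b+t\bm e_s}\quad(m<s\le j),\qquad\quad
P_{\bm a-t\bm e_s,\bm b}\prec P_{\bm a,\bm b}\quad(m<s\le i).
\]
\end{theorem}

\begin{proof}
Comparing coefficients with \eqref{eq:p}, we see that
\[
P_{\bm a,\bm b}\simeq\prod_{s=1}^m\JJ_{a_s,b_s}\prod_{s=m+1}^i\BB_{a_s}\prod_{s=m+1}^j\LL_{b_s}\,\bigl[(1-x)^n\bigr].
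\]
By Proposition~\ref{prop:real}, each factor preserves the class of polynomials of degree $n$ with positive roots. This proves the first assertion.

The factors commute, so we may apply last the one whose parameter is varied. The others produce a polynomial $f$ with $n$ positive roots that does not depend on this parameter. If the parameter is $b_s$, the claim is \eqref{eq:inter}. If it is $a_s$, put $c=1-n-a_s$. Then $\LL_c[f^*]\prec\LL_{c+t}[f^*]$ by \eqref{eq:inter}. Passing to reciprocals and using \eqref{eq:bessel}, we obtain $\BB_{a_s-t}f\prec\BB_{a_s}f$.
\end{proof}

Statement (A) is the case $m=0$, since $x\mapsto-x$ reverses interlacing and $t=0$ is trivial. Statement (B) is contained in the case $m=i$. The slightly wider range of $a_s$ and the strictness of the interlacing are by-products, and can also be reached by convolution; compare \cite[Table 2]{MMP} and \cite[Section 2]{MMP2}.

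\begin{remark}
The polynomial $f$ in Propositions~\ref{prop:real} and~\ref{prop:inter} is arbitrary. Together with \eqref{eq:bessel}, they therefore also give the rules for adding one parameter in \cite[Theorems 4.2 and 4.4]{MMP}, roots at the origin being covered by continuity, and the real-rootedness assertion of \cite[Theorem 4.5]{MMP}. The two-parameter interlacing in the latter theorem, the special families obtained by additive convolution, and the asymptotic results of \cite{MMP} are not part of (A) or (B), and we do not treat them.
\end{remark}

\begin{remark}
We have not used the convolution identities \cite[Theorems 3.1 and 3.4]{MMP}. For comparison, we recall the computation behind them, which is essentially that of \cite{MMP}. Assume $\rise{\bm a}{n}\ne0$, and write the normalized polynomial as
\[
p=\sum_{k=0}^n\binom nk\gamma_k(-x)^k,\qquad \gamma_k=\rise{\bm a}{k}\rise{\bm b+k}{n-k}.
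\]
By the definition of $\boxtimes_n$, convolution with $p$ is the diagonal map $x^k\mapsto(-1)^n\gamma_kx^k$. Concatenating parameter tuples multiplies the numbers $\gamma_k$. Hence the multiplicative convolution of two such polynomials is $(-1)^n$ times the polynomial with concatenated parameters. Next, with $D=d/dx$, reading the coefficients from the top gives
\[
p=\sum_{k=0}^n(-1)^{n-k}\gamma_{n-k}\frac{D^k}{k!}[x^n]
=(-1)^n\rise{\bm a}{n}\,{}_jF_i\left(\genfrac..{0pt}{}{1-n-\bm b}{1-n-\bm a};(-1)^{i+j+1}D\right)[x^n],
\]
where the series is cut off after $D^n$. The additive identity follows, because $\boxplus_n$ is characterized by $U(D)[x^n]\boxplus_nV(D)[x^n]=U(D)V(D)[x^n]$.
\end{remark}

\end{document}
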